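\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{slashed}

\title{Exact mono-$Z$ spectra and a discovery bound for thermal leptophilic dark matter at future lepton colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We express the mono-$Z$ recoil spectrum at an $e^+e^-$ collider through the annihilation cross section of dark matter (DM) into electrons. The relation is exact at Born level and holds for any DM spin and any dark operator coupled to the lepton currents or to the lepton Yukawa operator. We then consider all dimension-six current interactions of DM with spin $0$, $1/2$ or $1$, including their interference. If annihilation is velocity suppressed, none gives a smaller thermal signal than a Majorana fermion. With the detector-level yields published by Ghosh et al.\ for the 1~TeV ILC, this becomes a discovery bound: one counting experiment with $8~{\rm ab}^{-1}$ finds every such flavour-universal relic between 100 and 285~GeV at a statistical significance of $5\sigma$, whatever its spin and chirality. A relic coupled to right-handed leptons needs $0.03~{\rm ab}^{-1}$ at 220~GeV and is found up to 370~GeV. Vector DM coupled to the Yukawa operator is found up to 320~GeV. With the same basic selection and background, the thermal benchmarks of Ghosh et al.\ need at least $1.25~{\rm ab}^{-1}$, and the heaviest one discovered with $8~{\rm ab}^{-1}$ has a mass of 76~GeV.}

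\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

If dark matter (DM) is a thermal relic, its abundance fixes the rate at which it annihilated in the early Universe. When that annihilation is into leptons and is suppressed by the DM velocity, direct and indirect searches lose most of their power. An $e^+e^-$ collider runs the same reaction backwards at high velocity, so it is natural to ask which thermal relics it is bound to find.

The mono-$Z$ channel at lepton colliders has been simulated for selected effective operators in refs.~\cite{Wan,Yu,Dutta,Kundu}, and for a vector Higgs-portal model in ref.~\cite{Ayazi}. Thermal leptophilic DM has also been studied in other channels, mainly mono-photon~\cite{Dreiner,Bharadwaj,Barman,Cesarotti}. The work closest to ours is that of Ghosh et al.~\cite{Ghosh}, who survey the DM effective field theory (DMEFT) one operator at a time and quote the luminosity needed to discover thermal benchmarks at the International Linear Collider (ILC). Their best value is $1.25~{\rm ab}^{-1}$, and no benchmark above 76~GeV reaches $5\sigma$ with $8~{\rm ab}^{-1}$. They regard the Majorana and vector lepton operators as analogous to the Dirac and scalar ones, and leave operator interference open.

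In this work we replace benchmarks by a lower bound on the signal over a whole space of Wilson coefficients. The idea of predicting a collider rate from the relic abundance by detailed balance is due to Birkedal, Matchev and Perelstein~\cite{BMP}, who applied it to soft and collinear photons. That approximation does not describe a $Z$ boson whose energy is comparable to its mass, and it misses longitudinal emission. We instead integrate over the dark final state first, as is done for inclusive dark-sector rates~\cite{Contino}, and keep the $Z$ kinematics exact. To our knowledge the resulting mono-$Z$ relation, the bound over spins and couplings, and the thermal mono-$Z$ reach for the vector Yukawa operator are new.

No simulation is performed here. All detector-level event counts are taken from ref.~\cite{Ghosh}, and our one-dimensional integrals are evaluated by hand quadrature.

The paper is arranged as follows. Sec.~\ref{sec:dmeft} defines the operators and gives the exact spectrum. Sec.~\ref{sec:dpheno} derives the lower bound that follows from the relic density and discusses existing constraints. Sec.~\ref{sec:cpheno} obtains the discovery reach, and Sec.~\ref{sec:conc} concludes. The amplitudes and integrals are worked out in the appendices.

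\section{DMEFT Operators}
\label{sec:dmeft}

We take the DM to be a Standard Model (SM) singlet of mass $m$ with $n$ internal states, antiparticles included. Thus $n=1$ for a real scalar, $2$ for a complex scalar or Majorana fermion, $3$ for a real vector, $4$ for a Dirac fermion and $6$ for a complex vector. For each lepton flavour we write
\begin{equation}
\mathcal L=(\bar\ell_L\gamma_\mu\ell_L)\,J_L^\mu+(\bar e_R\gamma_\mu e_R)\,J_R^\mu+\big[(\bar\ell_LHe_R)\,Y+{\rm h.c.}\big],
\label{eq:L}
\end{equation}
where $J_L$, $J_R$ and $Y$ are arbitrary DM bilinears that include their Wilson coefficients. We assume that no other operator contributes to mono-$Z$ production, and we neglect lepton masses. Three operators listed in ref.~\cite{Ghosh} will serve as examples:
\begin{equation}
\mathcal O_{e\psi}:\ J_R^\mu=\frac{\bar\psi\gamma^\mu\gamma^5\psi}{\Lambda^2},\qquad
\mathcal O_{L\phi}:\ Y=\frac{\phi^2}{\Lambda^2},\qquad
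\mathcal O_{LX}:\ Y=\frac{X^\mu X_\mu}{\Lambda^2}.
\end{equation}
Here $\psi$ is a Majorana fermion, $\phi$ a real scalar and $X$ a real vector. The $Z$ couplings of the electron are $g_R=es_w/c_w$ and $g_L=g_R-m_Z/v_h$. We use $\alpha^{-1}=127.9$, $s_w^2=0.2337$, $m_Z=91.19$~GeV and $v_h=246.2$~GeV.

\subsection{Mono-$Z$ Signature}

Each term in eq.~\eqref{eq:L} acts on its own initial helicity state, which we label by $a$. The current $J_R$ acts on $e^-_Re^+_L$ and $J_L$ on $e^-_Le^+_R$, while $Y$ and $Y^\dagger$ act on the two equal-helicity states. With longitudinally polarized beams these channels add incoherently, with weights $\omega_a=\frac14(1\pm P_{e^-})(1\pm P_{e^+})$.

Let $Q$ be the invariant mass of the DM pair, and define
\begin{equation}
x=\frac{Q^2}{s},\quad \mu=\frac{m_Z^2}{s},\quad d=1-x-\mu,\quad \lambda=\sqrt{d^2-4\mu x},\quad A={\rm artanh}\frac{\lambda}{d}.
\end{equation}
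The $Z$ energy is $E_Z=\sqrt s\,(1+\mu-x)/2$, and $x\le(1-\sqrt\mu)^2$. Appendix~\ref{app:amp} shows that, at Born level,
\begin{equation}
\frac{d\sigma}{dx}=\sum_a\omega_a\,K_a(x)\,\hat\sigma_a(Q^2),
\label{eq:fact}
\end{equation}
where $\hat\sigma_a$ is the cross section for $e^+e^-\to{\rm DM\,DM}$ at energy $Q$. The kernels do not depend on the dark sector:
\begin{align}
K_{L,R}&=\frac{g_{L,R}^2}{2\pi^2}\left[\frac{1+(x+\mu)^2}{d}\,A-\lambda\right],\label{eq:KJ}\\
K_Y&=\frac{1}{16\pi^2}\left\{\frac{s}{v_h^2}\lambda+4(g_L^2+g_R^2)(dA-\lambda)+4g_Lg_R\left[\lambda+\frac{4x(1-\mu)}{d}A\right]\right\}.\label{eq:KY}
\end{align}
The term $s/v_h^2$ describes emission of the Goldstone boson contained in $H$. Longitudinal enhancements of this type are known from mono-$W$ production~\cite{Bell}.

Next we eliminate $\hat\sigma_a$. Put $\beta=(1-4m^2/Q^2)^{1/2}$ and $v=2\beta$. Let $T_a$ be the squared $2\to2$ amplitude, averaged over angles and summed over all $n^2$ ordered pairs of DM states. By hermiticity it is the same for production and annihilation, so that
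\begin{equation}
\hat\sigma_a=\frac12\,\frac{\beta\,T_a}{16\pi Q^2},\qquad (\sigma v)_a=\frac1{n^2}\,\frac{T_a}{8\pi Q^2}.
\label{eq:db}
\end{equation}
The second quantity is the one that enters the Boltzmann equation for the total DM density. Combining these equations gives
\begin{equation}
\boxed{\ \frac{d\sigma}{dx}=\frac{n^2}{4}\,\beta\sum_a\omega_a\,K_a(x)\,(\sigma v)_a(Q)\ }
\label{eq:master}
\end{equation}
All Wilson coefficients, and all interference among dark operators, are contained in $(\sigma v)_a$.

The factorization holds before the $Z$ direction and decay angles are integrated. At fixed $x$ and $a$, the visible final state therefore has the same distribution for every DM candidate. In particular, any event selection has an efficiency $\epsilon_a(x)$ that is independent of the dark sector.

Both kernels can be tested against the unpolarized \textsc{MadGraph} cross sections in table~5 of ref.~\cite{Ghosh}, at $\sqrt s=1$~TeV and $m=100$~GeV.
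\begin{itemize}
\item For $\mathcal O_{L\phi}$, each equal-helicity state has $\hat\sigma=v_h^2\beta/(16\pi\Lambda^4)$. At $\Lambda=2$~TeV we obtain $0.515$~fb, and the published value is $0.515$~fb.
\item The Dirac dipole $\mathcal O_{B\chi}=\bar\chi\sigma^{\mu\nu}\chi B_{\mu\nu}/\Lambda$ acts at leading order in $1/\Lambda$ as a current interaction, through $\gamma$ and $Z$ exchange, with
\begin{equation}
\hat\sigma_{L,R}=\frac{\beta}{3\pi\Lambda^2}\left(1+\frac{8m^2}{Q^2}\right)\left(ec_w+\frac{s_wg_{L,R}\,x}{x-\mu}\right)^2.
\label{eq:dip}
\end{equation}
At $\Lambda=7.3$~TeV we obtain $0.195$~fb. The published $0.199$~fb also includes graphs with two dipole insertions, which we omit.
\end{itemize}

\section{Dark Matter Phenomenology}
\label{sec:dpheno}

\subsection{Relic Density}
\label{sec:relic}

In the standard freeze-out approximation~\cite{GS}, the observed abundance fixes the average
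\begin{equation}
\overline{\sigma v}\equiv z_f\int_{z_f}^\infty\frac{dz}{z^2}\,\langle\sigma v\rangle_{T=m/z}=\sigma_0,\qquad z_f\simeq24.
\label{eq:relic}
\end{equation}
We take $\sigma_0=0.70~{\rm pb}=2.1\times10^{-26}~{\rm cm^3/s}$. This is the value of $3v_h^2/(2\pi\Lambda^4)$ at the thermal $\mathcal O_{L\phi}$ point of ref.~\cite{Ghosh}, and it agrees with ref.~\cite{Steigman}. We assign this normalization an uncertainty of about 10\% for masses of 100--400~GeV. To leading order in $1/z_f$,
\begin{equation}
w\equiv\frac{Q^2\beta^2}{m^2}\simeq v^2,\qquad \overline w=\frac3{z_f}=\frac18.
\end{equation}

Freeze-out samples $Q\simeq2m$, whereas the collider samples larger $Q$. We therefore need the energy dependence of $\sigma v\propto\hat\sigma/\beta$.

\begin{center}\textbf{Current operators}\end{center}

We claim that for every dark current of dimension three, that is, for every dimension-six current interaction,
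\begin{equation}
(\sigma v)_a=w\,F_a(Q^2)+(\text{non-negative $s$-wave term}),
\label{eq:mono}
\end{equation}
where $F_a$ is non-negative and non-decreasing. Terms proportional to the total DM momentum $q^\mu$ drop out because the lepton current is conserved. We treat the remaining terms spin by spin.
\begin{itemize}
\item \underline{Spin 0:} The only current is $c\,\phi^\dagger i\!\overleftrightarrow{\partial^\mu}\phi$, which requires a complex field. It gives $\hat\sigma=c^2Q^2\beta^3/(24\pi)$, so $F$ is constant.

\item \underline{Spin 1/2:} The Dirac current $\bar\chi\gamma^\mu(c_V+c_A\gamma^5)\chi$ gives
\begin{equation}
\hat\sigma=\frac{\beta}{6\pi}\left[c_V^2(Q^2+2m^2)+c_A^2Q^2\beta^2\right].
\end{equation}
The $c_V$ term is the $s$-wave term, and $F$ is again constant. For a Majorana fermion the $c_V$ term is absent and the $c_A$ term is doubled.

\item \underline{Spin 1:} Let the DM momenta be $q_{1,2}$ and the polarizations $\varepsilon_{1,2}$. In the notation of Hagiwara et al.~\cite{Hagiwara}, the general vertex with one derivative is
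\begin{align}
J^\mu={}&f_1(q_1-q_2)^\mu\,\varepsilon_1\!\cdot\!\varepsilon_2
+(f_3+if_4)(q\!\cdot\!\varepsilon_1)\varepsilon_2^\mu-(f_3-if_4)(q\!\cdot\!\varepsilon_2)\varepsilon_1^\mu\nonumber\\
&+\epsilon^{\mu\nu\rho\tau}\varepsilon_{1\nu}\varepsilon_{2\rho}\left[if_5(q_1-q_2)-f_6\,q\right]_\tau ,
\end{align}
with real $f_i$. A real vector has only $f_4$ and $f_5$.

Set $y=Q^2/4m^2\ge1$ and work in the pair rest frame, with amplitudes in units of $Q\beta$. The two states with parallel transverse polarizations have amplitude $f_1$. The doubly longitudinal state has amplitude $f_1+2y(f_3-f_1)$. Each of the four mixed states has a component $\sqrt y\,(f_3\pm if_4)$ along the transverse polarization, and a component of size $\sqrt{y-1}\,f_5$ normal to it.

The coupling $f_6$ gives the $s$-wave term. It overlaps only with $f_5$, and that cross term cancels when the longitudinal and transverse particles are exchanged. Hence
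\begin{equation}
F\propto2f_1^2+4y(f_3^2+f_4^2)+4(y-1)f_5^2+\left[f_1+2y(f_3-f_1)\right]^2 .
\end{equation}
This function is convex in $y$, and its slope at threshold is
\begin{equation}
4\left[\left(f_1-\tfrac32f_3\right)^2+\tfrac34f_3^2+f_4^2+f_5^2\right]\ge0 .
\end{equation}
It is therefore non-decreasing for all couplings, even when the longitudinal amplitude interferes destructively. This proves eq.~\eqref{eq:mono}.
\end{itemize}

Now let $Q_0$ be the lowest recoil mass used at the collider. Monotonicity gives $\overline{wF}\le\overline w\,F(Q_0^2)$, apart from the Boltzmann tail above $Q_0$. For the currents we use $Q_0\ge740$~GeV, so for $m\le300$~GeV this tail carries a factor $e^{-z_f(Q_0-2m)/m}<e^{-11}$ and can be dropped. Let $\kappa_a=\overline{wF_a}/\sigma_0$ be the share of freeze-out due to velocity-suppressed annihilation into the $e^+e^-$ state $a$. Then
\begin{equation}
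\hat\sigma_a(Q^2)\ \ge\ \frac{n^2}{4}\;8\kappa_a\sigma_0\,\frac{Q^2\beta^3}{m^2}\qquad(Q\ge Q_0).
\label{eq:floor}
\end{equation}
Every candidate with a current has $n\ge2$. A Majorana fermion saturates eq.~\eqref{eq:floor} with $n=2$ at all masses, so the bound is sharp. For flavour-universal $\mathcal O_{e\psi}$ we have $\kappa_R=1/3$ and $\Lambda^4=m^2/(8\pi\sigma_0)$.

\begin{center}\textbf{Yukawa operators}\end{center}

Replacing $\phi^2$ by $X^\mu X_\mu$ multiplies $\hat\sigma$ by $\sum|\varepsilon_1\cdot\varepsilon_2|^2=2+(2y-1)^2$. Summing the two helicity states gives, for each flavour,
\begin{equation}
(\sigma v)_\phi=\frac{v_h^2}{2\pi\Lambda^4},\qquad (\sigma v)_X=\frac{v_h^2}{18\pi\Lambda^4}\left[2+(2y-1)^2\right].
\end{equation}
With three flavours, the thermal scale of $\mathcal O_{LX}$ is $\Lambda=1.52$~TeV. At equal mass and abundance, eq.~\eqref{eq:master} gives
\begin{equation}
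\frac{d\sigma_X}{d\sigma_\phi}=3\left[2+(2y-1)^2\right]\ge9 .
\label{eq:Xphi}
\end{equation}
For $m=250$~GeV and $Q=775$~GeV the ratio is about 50. The vector signal is thus much larger than the scalar one, and it is shifted to high recoil mass.

\subsection{Direct Detection}

None of these operators couples to quarks at tree level. A photon loop connects the lepton currents to the proton current~\cite{Kopp1}, which leads to the exclusion of light Dirac DM found in ref.~\cite{Ghosh}. That exclusion does not carry over to Majorana DM, for which the loop generates an anapole moment and the scattering rate is suppressed by $v^2\sim10^{-6}$~\cite{Kopp2,Barman}.

The Yukawa operator has no one-photon loop. Ref.~\cite{Ghosh} finds $\mathcal O_{L\phi}$ allowed, and thermal $\mathcal O_{LX}$ has the same loops with a squared coupling three times larger. We have not recomputed these loop-induced limits, and our collider bounds do not use them.

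\subsection{Indirect Detection}
\label{sec:ID}

Velocity-suppressed annihilation is negligible today, so only the $s$-wave cases are constrained. From AMS-02 positron data, John and Linden~\cite{John} exclude a thermal rate into $e^+e^-$ below 380~GeV, and about 1\% of that rate at 30~GeV. A power-law interpolation suggests that a branching fraction of $1/3$ is excluded below roughly 210~GeV, or 260~GeV in their thin-halo model. We therefore consider thermal $\mathcal O_{LX}$ from 250~GeV upwards.

The same estimate disfavours the 50 and 100~GeV $\mathcal O_{L\phi}$ benchmarks of ref.~\cite{Ghosh}. Its gauge-portal benchmarks have $\langle\sigma v\rangle_{\gamma\gamma}=(0.3\text{--}1.8)\times10^{-26}~{\rm cm^3/s}$ according to the formulae given there. The Fermi-LAT line limits at those masses are of order $10^{-28}~{\rm cm^3/s}$ for cusped halos~\cite{Fermi}, as studied for these operators in ref.~\cite{Barducci}. We nevertheless keep all of these benchmarks in our comparison.

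\section{Collider Analysis}
\label{sec:cpheno}

We work at $\sqrt s=1$~TeV. To allow a direct comparison, we adopt the beam polarizations, the background and the significance $\mathcal Z=S/\sqrt B$ of ref.~\cite{Ghosh}.

\paragraph{Background and beam polarization:}
The background is $e^+e^-\to Z\nu\bar\nu$, which arises only from opposite helicities. For $(P_{e^+},P_{e^-})=(-20\%,+80\%)$ the weights are $\omega_R=0.54$ and $\omega_L=0.04$. Reversing both beams exchanges them, and so multiplies the background by at most $0.54/0.04=13.5$ for any selection. For the Yukawa operator we use $(+20\%,+80\%)$, where the equal-helicity weights add up to $0.58$.

\subsection{Event Selection}
\label{sec:sel}

We keep the basic selection of ref.~\cite{Ghosh}. It requires exactly two electrons, muons or jets and no photon, with $80<M_{12}<100$~GeV, $\Delta R_{12}<3$ and $p_T^{\rm miss}>25$~GeV. The next cut in that analysis removes events with large missing energy $\slashed E$. Our signals favour large recoil mass, so we keep exactly the events that this cut removes.

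Their number is the difference between the first two rows of the published cut flows. Table~\ref{tab:SR} lists these counts for the background and for the two simulated signals that share our kernels.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Current operators & Yukawa operators\\ \hline
$(P_{e^+},P_{e^-})$ & $(-20\%,+80\%)$ & $(+20\%,+80\%)$\\
Signal region & $\slashed E>800$ GeV & $\slashed E>740$ GeV\\
Equivalent cut $x>x_c$ & $0.608$ & $0.488$\\
Background $B$ & $313225-193667=119558$ & $419540-169269=250271$\\
Reference signal & $\mathcal O_{B\chi}$ & $\mathcal O_{L\phi}$\\
Selected, $N_{\rm ref}$ & $639.4-452.7=186.7$ & $1538.6-1276.8=261.8$\\ \hline
Produced with $x>x_c$ & $902$ & $958$\\
Mean efficiency $\bar\epsilon$ & $0.207$ & $0.273$\\ \hline
\end{tabular}
\caption{Signal regions at $8~{\rm ab}^{-1}$. The selected event counts come from tables~7 and~8 of ref.~\cite{Ghosh}. The last two rows follow from eq.~\eqref{eq:fact}, and $\bar\epsilon$ includes the $Z$ branching fractions.}
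\label{tab:SR}
\end{table}

A new signal has the same efficiency function $\epsilon(x)$ as the reference signal with the same kernel. The left and right currents also share $\epsilon(x)$, because their distributions are mirror images and the selection does not distinguish fermions from antifermions. The published counts fix only an integral of $\epsilon(x)$, so we use them in two ways.
\begin{itemize}
\item \textbf{Central estimate.} We take $\epsilon=\bar\epsilon$ above $x_c$ and zero below. If $\sigma_{\rm SR}$ is the signal cross section with $x>x_c$, and $\sigma_B=B/(8~{\rm ab}^{-1})$, then
\begin{equation}
\mathcal L_{5\sigma}=\frac{25\,\sigma_B}{(\bar\epsilon\,\sigma_{\rm SR})^2}.
\label{eq:L5}
\end{equation}

\item \textbf{Worst case.} We allow any shape for $\epsilon(x)\ge0$. We assume only that no selected event has a true $Z$ energy more than 15\% above the cut value. This is motivated by the mass window, since $m_Z/(80~{\rm GeV})=1.14$. Then $\epsilon$ vanishes below $x_0=0.548$ for the currents and $x_0=0.410$ for the Yukawa operator, and
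\begin{equation}
S\ \ge\ N_{\rm ref}\,\min_{x\ge x_0}\frac{d\sigma/dx}{d\sigma_{\rm ref}/dx}.
\label{eq:worst}
\end{equation}
The ratio increases with $x$ in all our cases, so the minimum lies at $x_0$.
\end{itemize}

\subsection{Current Operators}
\label{sec:cur}

We begin with right-handed couplings. For flavour-universal $\mathcal O_{e\psi}$, eq.~\eqref{eq:floor} is an equality and gives
\begin{equation}
\sigma_{\rm SR}^\psi=0.54\,\frac{8\sigma_0}{3}\,\frac{s}{m^2}\int_{x_c}dx\,K_R(x)\,x\beta^3 .
\label{eq:sigpsi}
\end{equation}
At $m=250$~GeV this is $11.3$~fb. With $\sigma_B=14.9$~fb, eq.~\eqref{eq:L5} gives $\mathcal L^\psi_{5\sigma}=68~{\rm fb}^{-1}$. The ratio in eq.~\eqref{eq:worst} is 58, so the worst case is $0.20~{\rm ab}^{-1}$. Other masses are listed in table~\ref{tab:L5}.

We now allow any spin and any currents $J_L$ and $J_R$. Let $\kappa$ be the share of freeze-out due to velocity-suppressed annihilation into first-generation leptons. It equals $1/3$ for a flavour-universal leptophilic relic without $s$-wave annihilation. Let $r\in[0,1]$ be the right-handed part of this share. Gauge invariance sends half of the left-handed part into neutrinos, so
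\begin{equation}
\kappa_R=\kappa r,\qquad \kappa_L=\tfrac12\kappa(1-r).
\end{equation}

Denote the beam settings $(-20\%,+80\%)$ and $(+20\%,-80\%)$ by 1 and 2. Put $\xi=g_L^2/(2g_R^2)=0.649$ and $C=3\kappa n^2/4$. By eq.~\eqref{eq:floor}, the signal-region cross sections in the two settings obey
\begin{equation}
\sigma_1\ge C\,\sigma^\psi_{\rm SR}\left[r+\frac{\xi(1-r)}{13.5}\right],\qquad
\sigma_2\ge C\,\sigma^\psi_{\rm SR}\left[\frac r{13.5}+\xi(1-r)\right].
\end{equation}

Assign $1/7$ of the luminosity $\mathcal L$ to setting 1 and $6/7$ to setting 2, and combine the event counts as
\begin{equation}
N=N_1+N_2/\sqrt{13.5}.
\end{equation}
The background variance of $N$ is at most $\mathcal L\sigma_B(1/7+6/7)=\mathcal L\sigma_B$. The signal shifts its mean by
\begin{equation}
\mathcal L\bar\epsilon\left(\frac{\sigma_1}7+\frac{6\,\sigma_2}{7\sqrt{13.5}}\right)\ \ge\ \mathcal L\bar\epsilon\,C\,\sigma_{\rm SR}^\psi\,(0.1583+0.0018\,r).
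\end{equation}
The luminosity split was chosen so that the dependence on $r$ almost cancels. Since $0.1583^{-2}<40$, we obtain our main result, valid for $m\le300$~GeV:
\begin{equation}
\boxed{\ \mathcal L_{5\sigma}\ \le\ \frac{40}{(3\kappa)^2}\left(\frac2n\right)^4\mathcal L_{5\sigma}^\psi(m)\ }
\label{eq:nolose}
\end{equation}
The statistic $N$ does not depend on the mass, spin or couplings, so there is no trials factor.

The function $\mathcal L^\psi_{5\sigma}(m)$ increases with $m$, because $\beta^3/m^2$ decreases, and it equals $0.194~{\rm ab}^{-1}$ at 285~GeV. Hence $8~{\rm ab}^{-1}$ suffices for every candidate with $\kappa\ge1/3$ between 100 and 285~GeV. The same argument with the worst-case efficiency gives 245~GeV.

The bound also survives if the contact interaction is resolved by a neutral $s$-channel mediator of mass $M>\sqrt s$. Its propagator multiplies $F$ by the increasing factor $(1-Q^2/M^2)^{-2}$.

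\subsection{Yukawa Operators}

For thermal $\mathcal O_{LX}$, eq.~\eqref{eq:master} gives
\begin{equation}
\sigma^X_{\rm SR}=\frac{0.58\,\sigma_0}{8}\int_{x_c}dx\,K_Y(x)\,\beta\left[2+(2y-1)^2\right].
\label{eq:sigX}
\end{equation}
At 250~GeV this is $4.71$~fb. With $\sigma_B=31.3$~fb, discovery needs $0.47~{\rm ab}^{-1}$. If $\Lambda$ is instead left free, the $2\sigma$ reach at $m=100$~GeV and $8~{\rm ab}^{-1}$ is $7.7$~TeV, compared with $2.3$~TeV for $\mathcal O_{L\phi}$ in ref.~\cite{Ghosh}.

The exact spectrum also corrects the mass dependence quoted for the scalar. Ref.~\cite{Ghosh} gives $15.56~{\rm ab}^{-1}$ for $\mathcal O_{L\phi}$ at 300~GeV. With the published cuts, this requires 742 selected events in $8~{\rm ab}^{-1}$. By eq.~\eqref{eq:fact}, only about 330 events are produced with $\slashed E<740$~GeV, before the $Z$ branching fraction and all other cuts.

The quoted luminosity equals the 100~GeV value multiplied by the ratio of the factors $1-4m^2/s$, namely $10.37\times0.96/0.64$. This is the scaling of two-body production at energy $\sqrt s$. The three-body rate falls much faster with $m$.

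\subsection{Discovery Prospects at the ILC}

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lcccccc}
\hline\hline
Interaction & $m$ [GeV] & $\Lambda$ [TeV] & $\sigma_{\rm SR}$ [fb] & $S/B$ & \multicolumn{2}{c}{$\mathcal L_{5\sigma}$ [ab$^{-1}$]}\\
 & & & & & central & worst case\\ \hline
$\mathcal O_{e\psi}$ & 220 & 1.02 & 17.4 & 24\% & 0.029 & 0.072\\
 & 250 & 1.08 & 11.3 & 16\% & 0.068 & 0.20\\
 & 285 & 1.16 & 6.70 & 9.3\% & 0.19 & 0.82\\
 & 350 & 1.28 & 1.95 & 2.7\% & 2.3 & $>8$\\
 & 370 & 1.32 & 1.13 & 1.6\% & 6.8 & $>8$\\ \hline
Any currents, & 220 & & & & $\le1.2$ & $\le2.9$\\
$\kappa=1/3$ & 250 & & & & $\le2.7$ & $\le8.1$\\
 & 285 & & & & $\le7.8$ & $\le33$\\ \hline
$\mathcal O_{LX}$ & 250 & 1.52 & 4.71 & 4.1\% & 0.47 & 3.7\\
 & 300 & 1.52 & 1.77 & 1.5\% & 3.3 & $>8$\\
 & 320 & 1.52 & 1.21 & 1.1\% & 7.1 & $>8$\\
\hline\hline
\end{tabular}
\caption{Luminosity needed for a $5\sigma$ mono-$Z$ signal of a thermal relic at $\sqrt s=1$~TeV. The uncertainty in $\sigma_0$ affects the luminosities by about 20\%.}
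\label{tab:L5}
\end{table}

Table~\ref{tab:L5} collects the results. All of its $\mathcal O_{e\psi}$ and $\mathcal O_{LX}$ entries satisfy the validity condition $\Lambda>\sqrt s$ used in ref.~\cite{Ghosh}. The smallest luminosity is about 40 times below the best value found there, or 17 times below it with the worst-case efficiency. The heaviest relic discovered with $8~{\rm ab}^{-1}$ moves from 76 to 370~GeV.

These significances are statistical. A relative background uncertainty $\delta$ divides $\mathcal L_{5\sigma}$ by $1-(5\delta B/S)^2$. For $\delta=1\%$, the $\mathcal O_{e\psi}$ entry at 285~GeV rises only to $0.27~{\rm ab}^{-1}$. The general bound is more demanding, because left-handed signals lie on the large $W$-exchange background. It needs $\delta\simeq0.1\%$ to retain a reach of 250~GeV.

Like ref.~\cite{Ghosh}, we omit reducible backgrounds. An independent check is provided by Kundu et al.~\cite{Kundu}, who include them. For light Dirac DM with chiral currents they find a hadronic mono-$Z$ reach of $4.2$~TeV at $3\sigma$ with $8~{\rm ab}^{-1}$. Their operator has $\hat\sigma=4Q^2/(3\pi\Lambda^4)$, so this corresponds to $3.0$~TeV for $\mathcal O_{e\psi}$. Our signal region gives $2.6$~TeV in the same limit, which suggests that it does not overstate the achievable sensitivity. Once translated in this way, their result also points to the visibility of the right-handed Majorana relic, although it gives no bound over spins and couplings.

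\section{Summary and Conclusion}
\label{sec:conc}

We have shown that the mono-$Z$ spectrum of leptophilic DM is its annihilation cross section multiplied by $n^2\beta/4$ and a known kernel. The kernels reproduce two published cross sections to 2\% or better. They also allow detector-level yields to be transferred from one DM candidate to another.

For dimension-six current interactions of DM with spin up to one, no choice of couplings lowers the signal of a velocity-suppressed thermal relic below that of a Majorana fermion with the same branching fractions. A single counting experiment at the 1~TeV ILC therefore covers the whole flavour-universal class from 100 to 285~GeV. The reach extends to 370~GeV for right-handed Majorana DM, and to 320~GeV for vector DM with a Yukawa coupling.

The spectrum~\eqref{eq:master} and the monotonicity~\eqref{eq:mono} are exact at Born level. The luminosities further depend on standard freeze-out, on the simulation of ref.~\cite{Ghosh} and on the efficiency assumptions of Sec.~\ref{sec:sel}. The gain over that work comes from candidates and a kinematic region that it did not exploit. We do not improve the sensitivity to its scalar benchmarks, and we do not claim that mono-$Z$ outperforms mono-photon searches, which are stronger for current interactions~\cite{Kundu}.

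\appendix
\section{Derivation of the Kernels}
\label{app:amp}

Consider $e^-(p_1)e^+(p_2)\to Z(k)+{\rm DM\,DM}(q)$. Define $k_1=p_1-k$, $k_2=k-p_2$, $t=k_1^2$, $u=k_2^2$ and $\Delta=tu-m_Z^2Q^2$. Sum the dark matrix elements over states and integrate them over the pair phase space at fixed $q$. Lorentz invariance gives
\begin{equation}
\sum\!\int d\Phi\,|\langle Y\rangle|^2=\rho_Y(Q^2),\qquad
\sum\!\int d\Phi\,\langle J^\mu\rangle\langle J^\nu\rangle^*=-g^{\mu\nu}\rho_J(Q^2)+q^\mu q^\nu\rho_J'(Q^2).
\end{equation}
The $2\to2$ cross sections are $\hat\sigma_Y=v_h^2\rho_Y/4$ and $\hat\sigma_{L,R}=\rho_J$. If $|\mathcal M|^2$ is the squared SM part of the $2\to3$ amplitude, then
\begin{equation}
d\sigma=\frac1{2s}\,\frac{dQ^2}{2\pi}\,\frac{\lambda}{8\pi}\,\rho\,\langle|\mathcal M|^2\rangle=\frac{\lambda\,\rho}{32\pi^2}\langle|\mathcal M|^2\rangle\,dx,
\label{eq:ps}
\end{equation}
where the brackets denote an average over the $Z$ direction.

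Since $t,u=-s(d\mp\lambda\cos\theta)/2$, the averages we need are
\begin{equation}
\Big\langle\frac{s^2}{tu}\Big\rangle=\frac{4A}{d\lambda},\qquad
\Big\langle\frac\Delta{t^2}\Big\rangle=\Big\langle\frac\Delta{u^2}\Big\rangle=\frac{2dA}{\lambda}-2,\qquad
\Big\langle\frac\Delta{tu}\Big\rangle=1-\frac{4\mu xA}{d\lambda}.
\label{eq:av}
\end{equation}
We also use
\begin{gather}
{\rm Tr}[\slashed p_2\slashed k_i\slashed p_1\slashed k_i]=2\Delta,\qquad 2k_1\!\cdot\!k_2=-(m_Z^2+Q^2),\nonumber\\
4(p_2\!\cdot\!k_1)(p_1\!\cdot\!k_2)=(Q^2-t)(u-Q^2)=-(\Delta+sQ^2).
\label{eq:tr}
\end{gather}
Traces containing $\gamma^5$ vanish after the polarization sums, because only three momenta are independent.

\paragraph{Currents.} For chirality $h=L,R$ the two emission graphs give
\begin{equation}
\mathcal M^{\mu\nu}=g_h\,\bar v(p_2)\left[\frac{\gamma^\nu\slashed k_1\gamma^\mu}{t}+\frac{\gamma^\mu\slashed k_2\gamma^\nu}{u}\right]P_h\,u(p_1).
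\end{equation}
The Dirac equation implies $k_\mu\mathcal M^{\mu\nu}=q_\nu\mathcal M^{\mu\nu}=0$, so both indices may be contracted with the metric. The squares of the two graphs give $4\Delta/t^2$ and $4\Delta/u^2$, and each cross term gives $-8s\,k_1\!\cdot\!k_2/(tu)$. Thus
\begin{equation}
|\mathcal M|^2=4g_h^2\left[\frac\Delta{t^2}+\frac\Delta{u^2}+\frac{2s(m_Z^2+Q^2)}{tu}\right],
\end{equation}
which is the familiar neutral diboson expression~\cite{BM}. Eqs.~\eqref{eq:ps} and~\eqref{eq:av}, together with $d^2+2(x+\mu)=1+(x+\mu)^2$, give eq.~\eqref{eq:KJ}.

\paragraph{Yukawa operator.} In unitary gauge,
\begin{equation}
\mathcal M^\mu=\frac{v_h}{\sqrt2}\,\bar v(p_2)\left[g_R\frac{\slashed k_1\gamma^\mu}{t}+g_L\frac{\gamma^\mu\slashed k_2}{u}\right]P_R\,u(p_1).
\end{equation}
This amplitude is not transverse: $k_\mu\mathcal M^\mu=(v_h/\sqrt2)(g_L-g_R)\,\bar vP_Ru$. Since $g_R-g_L=m_Z/v_h$ and $|\bar vP_Ru|^2=s$, the term $k^\mu k^\nu/m_Z^2$ in the polarization sum contributes $s/2$.

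In units of $v_h^2/2$, the metric term gives $2g_R^2\Delta/t^2$ and $2g_L^2\Delta/u^2$ for the squares, and $-8g_Lg_R(p_2\!\cdot\!k_1)(p_1\!\cdot\!k_2)/(tu)$ for each cross term. By eq.~\eqref{eq:tr},
\begin{equation}
|\mathcal M|^2=\frac{v_h^2}2\left[\frac s{v_h^2}+2\Delta\Big(\frac{g_R}t+\frac{g_L}u\Big)^2+\frac{4g_Lg_R\,sQ^2}{tu}\right].
\end{equation}
Averaging gives eq.~\eqref{eq:KY}. The conjugate operator exchanges $g_L$ and $g_R$, and so has the same kernel.

\section{Evaluation of the Integrals}

At $\sqrt s=1$~TeV we have $\mu=0.008315$, $g_R^2=0.02996$, $g_L^2=0.03891$ and $g_Lg_R=-0.03414$. The kernels vanish at $x=0.826$ and take the following values.
\begin{center}
\begin{tabular}{c|ccccccccc}
$x$ & 0.04 & 0.1 & 0.2 & 0.3 & 0.4 & 0.5 & 0.6 & 0.7 & 0.8\\ \hline
$10^3K_Y$ & 102.8 & 94.6 & 81.7 & 69.0 & 56.1 & 43.0 & 29.5 & 15.6 & 2.1\\
$10^3K_R$ & 4.88 & 4.56 & 4.73 & 5.26 & 6.06 & 7.10 & 8.36 & 9.50 & 7.49
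\end{tabular}
\end{center}

For the checks in Sec.~\ref{sec:dmeft}, $\int K_Y\beta\,dx=0.0351$ at $m=100$~GeV, and the unpolarized prefactor is $v_h^2/(32\pi\Lambda^4)=14.68$~fb. Eq.~\eqref{eq:dip} gives $0.597$~fb and $0.184$~fb for the right and left helicity states, each with unpolarized weight $1/4$.

In the signal regions we use two-point Gaussian rules, obtained by matching the first four moments of each kernel. For a smooth function $\varphi$,
\begin{align}
\int_{0.608}^{0.826}K_R\,\varphi\,dx&\simeq10^{-3}\left[0.955\,\varphi(0.654)+0.932\,\varphi(0.772)\right],\\
\int_{0.488}^{0.826}K_Y\,\varphi\,dx&\simeq10^{-3}\left[4.656\,\varphi(0.539)+2.629\,\varphi(0.699)\right].
\end{align}
Up to rounding, these rules are exact for cubic $\varphi$. Applied to the reference signals and to eqs.~\eqref{eq:sigpsi} and~\eqref{eq:sigX}, they give the produced event counts in table~\ref{tab:SR} and the cross sections in table~\ref{tab:L5}.

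\end{document}
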